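# Almost Input Sparsity Time Embeddings of Compositional Kernels via Localization

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a fast spectral approximation algorithm for kernels built from linear kernels by sums, products, pooling and a bounded number of nested nonlinearities. The running time is almost linear in the statistical dimension, and only polylogarithmic in the degree of the nonlinearities and the radius of the data. For the ReLU convolutional neural tangent kernel of any fixed depth, it is also almost linear in the number of pixels. To our knowledge, earlier methods for this kernel were either quadratic in the number of pixels or accurate only entrywise. The main tool is a dimension-free localization theorem: a regularized polynomial or Gaussian kernel matrix, and also its inverse, is spectrally close to a sum of slightly overlapping blocks of polylogarithmic radius. As a second consequence, the cost of Gaussian kernel ridge regression in any dimension is governed by the statistical dimension of a single such block, rather than that of the whole dataset.

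## 1. Introduction

Kernel methods are limited by the cost of forming and inverting the kernel matrix. Sketching avoids this cost for polynomial kernels of small degree and for Gaussian kernels on bounded data (Ahle et al., 2020; Woodruff & Zandieh, 2020). The most expensive kernels are of a different kind. They are deep, they pool over the parts of an image or a graph, and their nonlinearities have slowly decaying Taylor series. Computing a convolutional neural tangent kernel (CNTK) on CIFAR-10 can take hundreds of GPU hours (Han et al., 2022). This paper extends fast spectral approximation to such kernels.

### 1.1 Problem Definition

Let $K\in\mathbb R^{n\times n}$ be a kernel matrix. We seek a matrix $Z$ for which $Z^\top Z$ is an *$(\epsilon,\lambda)$-spectral approximation* of $K$, that is,

$$\frac{K+\lambda I}{1+\epsilon}\preceq Z^\top Z+\lambda I\preceq\frac{K+\lambda I}{1-\epsilon}.\tag{1}$$

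The *statistical dimension* is $s_\lambda=\operatorname{tr}(K(K+\lambda I)^{-1})$. Problem **P** of Woodruff & Zandieh (2020) asks, for a given kernel, for such a $Z$ with about $s_\lambda/\epsilon^2$ rows, in time nearly $\operatorname{nnz}(X)+n\cdot\operatorname{poly}(s_\lambda/\epsilon)$. We study it for the following class, which is modeled on the compositional kernels of Daniely et al. (2016).

**Definition 1.1 (Kernel formula).** A kernel formula is a rooted tree of gates. Each gate has a set of *sites*, such as the data points or the pixels of all the images. It outputs a positive semidefinite (PSD) matrix indexed by its sites. In terms of the outputs $G,G'$ of its children, the gates are:

- *Input:* $X^\top X$, for a given matrix $X$.
- *Linear:* $AGA^\top$, for a given real matrix $A$. This covers pooling, shifting and rescaling.
- *Sum* and *product:* $G+G'$ and the entrywise product $G\circ G'$.
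- *Activation:* $(f(G_{pp'}))_{p,p'}$, where $G$ has unit diagonal and $f(\rho)=\sum_q a_q\rho^q$ with all $a_q\ge0$.
- *Radial:* $(h(G_{pp}+G_{p'p'}-2G_{pp'}))_{p,p'}$, where $h$ is completely monotone.

The last two gates are *nonlinear*. By Schoenberg (1938; 1942), they include every continuous radial kernel, and every continuous dot-product kernel on the sphere, that is positive definite in all dimensions. A formula without nonlinear gates is *polynomial*.

We measure a formula by four quantities.

- Its *depth* is the largest number of nonlinear gates on a path from the root to a leaf.
- Its *volume* $S$ is the total number of sites of all gates, plus the total number of nonzeros of the matrices $A$.
- $\operatorname{nnz}(X)$ is the total number of nonzeros at the input gates.
- $\tau$ is the time needed to compute, at all nonlinear gates, the diagonal of the child's matrix and one more entry in each row, for the worst choice of these entries.

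A formula is *$b$-bounded* if it satisfies three conditions.

1. It has at most $b$ gates.
2. $S$, $\operatorname{nnz}(X)$, $f(1)$, $h(0)$ and all entries of the matrices $X$ and $A$ are at most $2^b$ in absolute value.
3. Both $f(1)-f(1-x)$ and $h(0)-h(x)$ are at most $2^bx^{1/b}$ for $x\in[0,1]$.

Typically $b$ is logarithmic in the input size. Degrees and data radii may be exponential in $b$.

### 1.2 Our Results

**Theorem 1.** *For every integer $L$ and every $\delta>0$ there is a constant $C$ such that the following holds. Let $K$ be the output of a $b$-bounded kernel formula of depth at most $L$. Let $\lambda\ge2^{-b}$, $2^{-b}\le\epsilon\le1/2$ and $s\ge\max(1,s_\lambda)$. There is an algorithm that, with probability $1-2^{-b}$, computes a matrix $Z$ with $O(sb^3/\epsilon^2)$ rows satisfying (1). Its running time is*

$$(b/\epsilon)^C\,S^{\delta}\,\big(\operatorname{nnz}(X)+\tau+S\,s\big).$$

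For radial kernels on vectors we have $S=O(n)$ and $\tau=O(\operatorname{nnz}(X)+n)$. So the Gaussian, Laplace and Matérn kernels are embedded in time almost $\operatorname{nnz}(X)+ns_\lambda$, with only polylogarithmic dependence on the radius. The same holds for polynomial kernels and the degree. The main application is to deep kernels with pooling.

**Corollary 2.** *Consider the ReLU CNTK of a network with fixed depth, fixed filter and local pooling sizes, and a final global average pooling. Take $n$ images with $P$ pixels and $d$ channels. Let $2^b$ bound $nPd$, $1/\lambda$, $1/\epsilon$, the pixel values, and the reciprocals of the nonzero norms in the CNTK recursion. For $s\ge\max(1,s_\lambda)$, a matrix $Z$ as in Theorem 1 can be computed in time*

$$(b/\epsilon)^C\,(nP)^{1+\delta}\,(d+s).$$

Here $s_\lambda$ is the statistical dimension of the final $n\times n$ matrix. It can be far smaller than that of the kernel between pixels. For comparison, the exact recursion takes $O(n^2P^2d)$ time, and recursive Nyström sampling takes $\widetilde O(nsP^2d+ns^2)$.

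Our second theorem applies even when $s_\lambda$ is close to $n$, where low-rank methods give no speedup.

**Theorem 3.** *For every $\delta>0$ there is a constant $C$ such that the following holds. Let $K_{ij}=e^{-\|x_i-x_j\|^2/2}$ for points $x_1,\dots,x_n\in\mathbb R^d$, and let $\epsilon\le1/2$. Let $2^b$ bound $n$, $\operatorname{nnz}(X)$, $\max_i\|x_i\|$, $1/\lambda$ and $1/\epsilon$. Let $s\ge1$ bound the statistical dimension of the points in every ball of squared radius $b^C/\epsilon$ centered at a data point. Then, with probability $1-2^{-b}$:*

1. *In time $(b/\epsilon)^Cn^\delta(\operatorname{nnz}(X)+ns)$ we can compute a matrix $Z$ that satisfies (1) and has at most $(b/\epsilon)^Cn^\delta s$ nonzeros per column.*
2. *In additional time $(b/\epsilon)^Cn^{1+\delta}s^2$ we can compute, for any $y$, a vector $\tilde\alpha$ with $\|\tilde\alpha-\alpha\|_{K+\lambda I}\le\epsilon\|\alpha\|_{K+\lambda I}$, where $\alpha=(K+\lambda I)^{-1}y$.*

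The choice $s=\max(1,s_\lambda)$ is always valid, but much smaller values are often possible. For example, suppose the points in each ball lie in an affine subspace of bounded dimension. A Taylor expansion then gives $s=\operatorname{poly}(b/\epsilon)$, while $s_\lambda$ can be $\Theta(n)$.

**Limitations.** The exponent $C$ given by our proof grows exponentially with the depth. The term $\operatorname{nnz}(X)$ carries a factor $S^\delta\operatorname{poly}(1/\epsilon)$, which the literal form of **P** does not allow. For small degree or radius, the bound of Woodruff & Zandieh (2020) is better in this respect. Our embedding depends on the data, as theirs does. We make no claim about practical speed.

### 1.3 Prior Work

Recursive Nyström sampling (Musco & Musco, 2017) applies to every kernel, but evaluates about $ns_\lambda$ of its entries. Random Fourier features need about $n/\lambda$ samples in the worst case (Avron et al., 2017).

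Ahle et al. (2020) and Woodruff & Zandieh (2020) approach input sparsity time for polynomial and Gaussian kernels, with polynomial dependence on the degree or the radius. For dense data, Song et al. (2021) and Woodruff & Zandieh (2022) move this dependence out of the leading term, but it remains in the other terms. Erdélyi et al. (2020) remove the dependence on the radius in one dimension.

Daniely et al. (2017) give random features with additive error for compositional kernels. The works closest to Corollary 2 are Zandieh et al. (2021) and Han et al. (2022). Both sketch the CNTK of Arora et al. (2019) in time linear in the number of pixels, and they allow growing depth. Their CNTK guarantees are entrywise, and entrywise error $\epsilon$ can mean spectral error $\epsilon n$. Their spectral guarantees concern fully connected networks. The first paper treats two-layer ReLU networks with about $n/\lambda$ features, and the second treats activations with rapidly convergent Taylor series.

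Partitioned kernel regression has been analyzed through its statistical risk (Tandon et al., 2016; Carratino et al., 2021). Theorem 3 instead approximates the global solution, for every dataset and every response vector. Schäfer et al. (2021) obtain sparse factorizations for Green's function kernels in low dimension.

### 1.4 Our Techniques

Polynomial formulas can be sketched gate by gate, following Ahle et al. (2020). The obstacle is the degree. The Taylor tails of the ReLU kernels decay only polynomially, so truncating them with error $\lambda/n$ leaves degree $\operatorname{poly}(n/\lambda)$.

Near a fixed unit vector, however, $\langle u,u'\rangle^q$ has a short expansion in the components of $u$ and $u'$ orthogonal to that vector. Local expansions of this kind underlie the fast Gauss transform (Greengard & Strain, 1991). We therefore want to cut the data into small clusters. The difficulty is that (1) must hold for test vectors $a$ with $a^\top Ka$ polynomially smaller than $\|a\|^2$. Such vectors rely on cancellations that a cut can destroy. Pooling makes this worse, because the number of sites involved is unrelated to $s_\lambda$.

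We cut with weights that are *holomorphic* functions of the point, namely a softmax over sampled centers. We then represent the kernel in the Gaussian space of Bargmann (1961), where each data point becomes a cloud of complex perturbations of itself. The normalized weights barely change on this cloud. By the mean value property, multiplying the cloud by the weight function then acts like multiplying the point by its own weight. Multiplication by a bounded function is a bounded operator, so the spectral guarantee follows with no reference to the dimension.

The resulting decomposition is an analogue of the IMS localization formula (Simon, 1983). The passage to the inverse is the standard additive Schwarz argument (Toselli & Widlund, 2005). Our centers are sampled in levels as in Thorup & Zwick (2005). They receive additive bonuses in the spirit of Miller et al. (2013), and are found by locality sensitive hashing (Indyk & Motwani, 1998).

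## 2. Preliminaries

We write $\|a\|_A^2=a^\top Aa$, and $G^{\circ q}$ for the entrywise power. The form $\langle u,z\rangle=\sum_iu_iz_i$ is bilinear, even for complex $z$. For PSD matrices we write $M\approx_{\epsilon,\gamma}M'$ if

$$M\preceq e^\epsilon M'+\gamma I\quad\text{and}\quad M'\preceq e^\epsilon M+\gamma I.$$

We omit $\gamma$ when it is zero. A $b$-bounded formula is also $b'$-bounded for every $b'\ge b$. We enlarge $b$ in subroutine calls to absorb union bounds.

Real arithmetic, elementary functions, evaluations of $f$ and $h$, and hash table accesses have unit cost. Lemma 11 uses a quadrature rule of size $\operatorname{poly}(b)$ that depends only on the nonlinearity and on $b$. We regard it as tabulated in advance.

## 3. Algorithm and Analysis

The algorithm replaces a formula by a spectrally close polynomial formula, and then sketches the result. We first record two facts about polynomial formulas, proved in Appendices B and C.

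**Lemma 4.** *Let $G$ be the output of a $b$-bounded polynomial formula. Let $1\le s\le2^b$ and $2^{-b}\le\epsilon\le1$. In time $\operatorname{poly}(b/\epsilon)(\operatorname{nnz}(X)+Ss)$ we can compute a random matrix $Z$ with $s\operatorname{poly}(b/\epsilon)$ rows and the following property. For every fixed $U$ with at most $2^b$ columns, $\|U^\top GU\|\le1$ and $\operatorname{tr}(U^\top GU)\le s$, we have $\|U^\top(Z^\top Z-G)U\|\le\epsilon$ with probability $1-2^{-b}$.*

**Lemma 5.** *Consider a $b$-bounded polynomial formula, some of whose leaves are arbitrary PSD matrices $H_i$ of norm at most $2^b$. Replace them by matrices $H_i'\approx_{\epsilon/b,\gamma}H_i$, where $\epsilon,\gamma\le1$. Then the old and new outputs satisfy $G\approx_{\epsilon,\gamma'}G'$ with $\gamma'=2^{O(b^2)}\gamma$.*

Our central object is the following.

**Definition 3.1 (Localizer).** Let $A\succ0$. Nonnegative diagonal matrices $(D_c)$ with $\sum_cD_c^2=I$ form an *$\epsilon$-localizer* for $A$ if, for all vectors $a$ and $(a_c)$,

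$$\sum_c\|D_ca\|_A^2\le e^\epsilon\|a\|_A^2,\qquad \Big\|\sum_cD_ca_c\Big\|_A^2\le e^\epsilon\sum_c\|a_c\|_A^2.\tag{2}$$

The support of $D_c$ is called a *block*. The *overlap* is the largest number of blocks that contain one index.

Let $A_c$ be the principal submatrix of $A$ on block $c$. We pad $A_c^{-1}$ with zeros.

**Lemma 6.** *An $\epsilon$-localizer satisfies $A\approx_\epsilon\sum_cD_cAD_c$ and $A^{-1}\approx_\epsilon\sum_cD_cA_c^{-1}D_c$.*

*Proof.* The first claim follows from (2) with $a_c=D_ca$. For the second, we have

$$\sum_cy^\top D_cA_c^{-1}D_cy=\max_{(a_c)}\Big(2y^\top\sum_cD_ca_c-\sum_c\|a_c\|_A^2\Big),$$

where $a_c$ ranges over vectors supported on block $c$. By the second inequality in (2), this is at most $\max_a(2y^\top a-e^{-\epsilon}\|a\|_A^2)=e^\epsilon y^\top A^{-1}y$. Taking $a_c=D_ca$ and using the first inequality shows that it is at least $e^{-\epsilon}y^\top A^{-1}y$. ∎

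### 3.1 Localization for the Polynomial Kernel

Let $u_1,\dots,u_N\in\mathbb R^D$ be unit vectors with Gram matrix $G_u=(\rho_{pp'})$, and let $K=G_u^{\circ q}$. The vectors need not be explicit. Fix an integer $J\ge1$, an accuracy $\epsilon\le1$, and an integer $b\ge\log_2(2NJ/\epsilon)$. For a large integer constant $C_0$, put

$$t=C_0b,\qquad R_j=\sqrt t\,(44t)^j,\qquad R=R_J,\qquad \beta=\frac{\epsilon}{1024\,tR^2},\qquad r=\frac{4R^2}{\beta}.$$

Thus $r=b^{O(J)}/\epsilon$. The algorithm has an oracle for the entries $\rho_{pp'}$. It is also given *distance sketches* $y_p\in\mathbb R^t$ that satisfy

$$\tfrac12\sqrt{1-\rho_{pp'}^2}-q^{-1/2}\le\|y_p-y_{p'}\|\le2\sqrt{1-\rho_{pp'}^2}+q^{-1/2}.\tag{3}$$

**Algorithm 1: Localizer for the Polynomial Kernel**

1. If $q<r$, return the single matrix $I$, with center $u_1$.
2. Set $m=\lfloor\beta q\rfloor$ and $d_{pc}=\sqrt{m(1-\rho_{pc}^2)}$.
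3. For $j=0,\dots,J-1$, make each index a *center of level $j$* independently with probability $N^{-j/J}$. Centers at different levels count as distinct. Store the vectors $\sqrt m\,y_c$ of the level-$j$ centers in $t$ randomly shifted grids of side $10\sqrt t\,R_j$.
4. For each $p$, build a list $\mathcal L_p$ by visiting the levels $j=J-1,\dots,0$ in turn. Add every level-$j$ center that shares a cell with $\sqrt m\,y_p$ in some grid. Stop after level $j$ if one of these centers has $d_{pc}\le R_j/2$.
5. For a center $c$ of level $j$, define $\theta_c(z)=e^{R_j^2}\langle u_c,z\rangle^{2m}$. Set
$$w_{pc}=\Big(\theta_c(u_p)\Big/\sum_{c'\in\mathcal L_p}\theta_{c'}(u_p)\Big)^{1/2}\quad\text{for }c\in\mathcal L_p,$$
and $w_{pc}=0$ otherwise.
6. Return the matrices $D_c=\operatorname{diag}(w_{1c},\dots,w_{Nc})$.

**Overview of Algorithm 1.** The weight $\theta_c(u_p)$ is roughly $\exp(R_j^2-d_{pc}^2)$. In a dense region there is a nearby center of high level, and its bonus $e^{R_j^2}$ makes all lower levels negligible. So only a few centers matter to each point. Since $m\ll q$, the weights vary much more slowly than the kernel.

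**Lemma 7 (Localization).** *Let $\lambda\ge2^{-b}$. With probability $1-2^{-b}$, Algorithm 1 returns an $\epsilon$-localizer for $K+\lambda I$ with overlap $O(JbN^{1/J})$. Every $p$ in block $c$ satisfies $q(1-\rho_{pc}^2)\le r$. The algorithm queries $O(JbN^{1/J})$ entries in each row of $G_u$, and takes $\operatorname{poly}(b,J,\log q)N^{1+1/J}$ further time.*

*Proof.* The case $q<r$ is immediate. Assume $q\ge r$, so that $m\ge\beta q/2\ge2R^2$.

**Step 1: the lists.** By (3),
$$d_{pc}/2-1\le\sqrt m\,\|y_p-y_c\|\le2d_{pc}+1.$$
A level-$j$ center with $d_{pc}\le2R_j$ is therefore within $\ell_1$ distance $5\sqrt tR_j$ of $p$ in the grids. One grid separates the two with probability at most $1/2$, so all grids do with probability at most $2^{-t}$. Conversely, a center that shares a cell with $p$ has $d_{pc}\le22tR_j=R_{j+1}/2$.

Consider the set of indices $p'$ with $d_{pp'}\le R_{j+1}/2$. There are two cases.

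- It has more than $tN^{(j+1)/J}$ elements. Then $j<J-1$, and with probability $1-e^{-t}$ the set contains a center of level $j+1$. In that case the search stops before level $j$.
- It has at most $tN^{(j+1)/J}$ elements. Then it contains at most $6tN^{1/J}$ centers of level $j$, with probability $1-2^{-t}$.

Condition on all these events, which hold together with probability $1-2^{-b}$. The bounds on the overlap, the queries and the time follow. Listed centers have $d_{pc}\le R/2$, so $q(1-\rho_{pc}^2)\le qR^2/(4m)\le r$.

The search for $p$ stops at some level $i$, because $p$ is itself a center of level $0$. We have $\theta_c(u_p)=e^{R_j^2}(1-d_{pc}^2/m)^m$, which gives three estimates.

- The center that stops the search has weight at least $e^{R_i^2/2}$.
- An unlisted center of level $j\ge i$ has $d_{pc}>2R_j$, so its weight is at most $e^{-3R_j^2}\le e^{-t}$.
- A center of level below $i$ has weight at most $e^{R_{i-1}^2}\le e^{-t}e^{R_i^2/2}$.

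Put $\Psi=\sum_c\theta_c$, where the sum is over all centers. There are at most $NJ$ centers, so for all $p$ and $c$,

$$\Big|w_{pc}-\sqrt{\theta_c(u_p)/\Psi(u_p)}\Big|\le\sqrt{NJ}\,e^{-t/2}.\tag{4}$$

**Step 2: complex perturbations.** For $z\in\mathbb C^D$, define $W_c(z)$ to be the principal square root of $\theta_c(z)/\Psi(z)$, provided that $\Psi(z)\ne0$ and

$$\sum_c|\theta_c(z)|\le(1+\epsilon/10)|\Psi(z)|.\tag{5}$$

Otherwise put $W_c(z)=0$. The functions $W_c$ are homogeneous of degree zero, and

$$\sum_c|W_c(z)|^2\le B^2:=1+\epsilon/10\quad\text{for all }z.\tag{6}$$

Fix $p$. Call a center *near* if $d_{pc}\le R$, and *far* otherwise. Call $\xi\in\mathbb C^D$ *good* if
$$|\langle u_c,\xi\rangle|^2\le(2t/q)(1-\rho_{pc}^2)\quad\text{for every center }c.$$
If $\xi$ is good and $|\zeta|\le1$, then $\zeta\xi$ is good. Let $z=u_p+\xi$ with $\xi$ good.

A near center has $\rho_{pc}^2\ge1/2$. Hence $\langle u_c,z\rangle=\rho_{pc}(1+\nu)$ with $|\nu|\le2R\sqrt{t/(qm)}$. Then $2m|\nu|\le4R\sqrt{t\beta}=\sqrt\epsilon/8$, and so

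$$\theta_c(z)=\theta_c(u_p)\,e^{\omega}\quad\text{with }|\omega|\le\sqrt\epsilon/4.\tag{7}$$

For a far center, write $d_c=d_{pc}$ and $\chi=\sqrt{2t/q}$. Since $\chi\sqrt m\le1/8$, $\chi^2\le1/4$ and $d_c\ge1$,

$$|\langle u_c,z\rangle|^{2m}\le\Big(1-\frac{d_c^2}m+\frac{2\chi d_c}{\sqrt m}+\frac{\chi^2d_c^2}m\Big)^m\le e^{-d_c^2/2}.$$

Thus $|\theta_c(z)|\le e^{R_{J-1}^2-R^2/2}\le e^{-t}$.

Let $T$ be the sum of $|\theta_c(z)|$ over the near centers. The center $p$ alone gives $T\ge3/4$. The far centers contribute at most $NJe^{-t}\le\epsilon T/100$. By (7),

$$\operatorname{Re}\Psi(z)\ge T\Big(1-\frac\epsilon{32}-\frac\epsilon{100}\Big),\qquad|\operatorname{Im}\Psi(z)|\le0.26\,T.$$

So (5) holds, and $\theta_c(z)/\Psi(z)$ has positive real part for every near center. We conclude that, for every good $\xi$:

- If $c$ is near, then $\zeta\mapsto W_c(u_p+\zeta\xi)$ is holomorphic on the unit disc and continuous on its closure.
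- If $c$ is far, then $|W_c(u_p+\xi)|^2\le2e^{-t}$ and $w_{pc}=0$.

**Step 3: an approximate reproducing identity.** Let $g$ be a standard complex Gaussian vector in $\mathbb C^D$, and write $\|F\|^2=\mathbb E|F(g)|^2$. The polynomials $k_p(g)=\langle u_p,g\rangle^q/\sqrt{q!}$ satisfy $\mathbb E[k_p\overline{k_{p'}}]=K_{pp'}$. We claim that, for every homogeneous polynomial $\varphi$ of degree $q$,

$$\big|\mathbb E[W_c\,\varphi\,\overline{k_p}]-w_{pc}\,\mathbb E[\varphi\,\overline{k_p}]\big|\le\eta\|\varphi\|,\qquad\eta=10\sqrt{NJ}\,e^{-t/2}.\tag{8}$$

Reweight the Gaussian measure by the probability density $|k_p|^2$, and write $g=vu_p+g_\perp$ with $\langle u_p,g_\perp\rangle=0$. Under the new measure, $|v|^2$ has the Gamma$(q+1)$ distribution. The vector $g_\perp$ is an independent standard complex Gaussian in the orthogonal complement of $u_p$.

Put $\xi=g_\perp/v$. Its law is invariant under multiplication by unit complex numbers. We have $|v|^2\ge q/2$ except with probability $e^{-q/8}\le e^{-t}$. Also, $|\langle u_c,g_\perp\rangle|^2$ is exponentially distributed with mean $1-\rho_{pc}^2$. Therefore $\xi$ is good except with probability $(N+1)e^{-t}$.

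The ratio $\varphi/k_p$ is homogeneous of degree zero. It therefore equals $H(\xi):=\sqrt{q!}\,\varphi(u_p+\xi)$, which is a polynomial in $\xi$. The left side of (8) is thus

$$\big|\mathbb E_\xi[(W_c(u_p+\xi)-w_{pc})H(\xi)]\big|.$$

Moreover $\mathbb E_\xi|H|^2=\|\varphi\|^2$. Averaging over the phase of $\xi$ gives $H(0)=\mathbb E_\xi H$, so $|H(0)|\le\|\varphi\|$. We split the expectation according to whether $\xi$ is good.

- The vectors that are not good contribute at most $3\sqrt{N+1}\,e^{-t/2}\|\varphi\|$, by Cauchy–Schwarz.
- If $c$ is far, the good vectors contribute at most $\sqrt2\,e^{-t/2}\|\varphi\|$.
- If $c$ is near, average over the phase of $\xi$ and use the mean value property. The good vectors contribute exactly $\Pr[\xi\text{ good}]\,(W_c(u_p)-w_{pc})H(0)$, which is bounded by (4).

This proves (8).

**Step 4: the two inequalities.** For $a\in\mathbb R^N$, let $k[a]=\sum_pa_pk_p$. Then $\|k[a]\|=\|a\|_K$. Put $\eta'=N\sqrt J\,\eta$.

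For the first inequality, let $\varphi_c=k[D_ca]$ and $Y^2=\sum_c\|\varphi_c\|^2$. By (8), (6) and Cauchy–Schwarz,

$$Y^2=\sum_{c,p}a_pw_{pc}\,\mathbb E[\varphi_c\overline{k_p}]\le\Big|\mathbb E\Big[\overline{k[a]}\sum_cW_c\varphi_c\Big]\Big|+\eta'Y\|a\|\le Y\big(B\|a\|_K+\eta'\|a\|\big).$$

For the second, let $\varphi=k[\sum_cD_ca_c]$. In the same way,

$$\|\varphi\|^2\le\Big|\mathbb E\Big[\varphi\sum_cW_c\overline{k[a_c]}\Big]\Big|+\eta\|\varphi\|\sum_c\|a_c\|_1\le\|\varphi\|\Big(B\Big(\sum_c\|a_c\|_K^2\Big)^{1/2}+\eta'\Big(\sum_c\|a_c\|^2\Big)^{1/2}\Big).$$

For the matrix $\lambda I$, both inequalities in (2) hold with factor $1$, because $\sum_cD_c^2=I$. Combining the two parts gives (2) for $K+\lambda I$ with factor $(B+\eta'/\sqrt\lambda)^2$. For $C_0$ large we have $\eta'/\sqrt\lambda\le\epsilon/10$, so this factor is at most $e^\epsilon$. ∎

Inside a block, the kernel has low degree after recentering.

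**Lemma 8.** *Given the output of Algorithm 1, let $Q=\lceil6r\rceil+2b$. We can construct a polynomial formula whose output $\widetilde K$ satisfies $\widetilde K\approx_{\epsilon,\,3\cdot2^{-b}}K$. It has $O(Q^2)$ gates and volume $O(Q^2JbN^{1+1/J})$. Each leaf is either $G_u$ or an input gate with at most one nonzero per column. All its coefficients are at most $(q+1)^Q$ in absolute value.*

*Proof.* Use the pairs $(p,c)$ with $w_{pc}\ne0$ as sites. One linear gate applied to $G_u$ gives the Gram matrix $M$ of the vectors $u_{pc}=u_p-\rho_{pc}u_c$. For $j\le\min(Q,q)$, let $E_j$ be the input gate whose column at $(p,c)$ is

$$w_{pc}\binom qj^{1/2}\rho_{pc}^{\,q-j}\,\mathbf e_c.$$

Form $\sum_jE_j\circ M^{\circ j}$. Then apply the linear gate that adds all the sites $(p,c)$ into $p$. The output is

$$\widetilde K_{pp'}=\sum_cw_{pc}w_{p'c}\sum_{j\le\min(Q,q)}\binom qj(\rho_{pc}\rho_{p'c})^{q-j}\langle u_{pc},u_{p'c}\rangle^j.$$

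Since $\rho_{pp'}=\rho_{pc}\rho_{p'c}+\langle u_{pc},u_{p'c}\rangle$, this is a truncated binomial expansion of $\sum_cD_cKD_c$. The omitted terms form a PSD matrix. Its diagonal entries are averages of the probabilities $\Pr[\operatorname{Bin}(q,1-\rho_{pc}^2)>Q]$. These are at most $2^{-Q}$, because the mean is at most $r\le Q/6$. So the omitted matrix has norm at most $N2^{-Q}\le2^{-b-1}$. Now apply Lemmas 6 and 7 with $\lambda=2^{-b}$. ∎

The distance sketches come from Lemma 4.

**Lemma 9.** *Suppose that a $b'$-bounded polynomial formula, with $b'\ge b$, has output $G'\approx_{0.01,\gamma}G_u$, where $\gamma=1/(100q)$. Then, with probability $1-2^{-b}$, vectors satisfying (3) can be computed in time $\operatorname{poly}(b')(\operatorname{nnz}(X)+S)$.*

*Proof.* We have $G'\circ G'\approx_{0.02,\,3\gamma}G_u\circ G_u$. For $v=(\mathbf e_p-\mathbf e_{p'})/\sqrt2$, the quadratic form of $G_u\circ G_u$ equals $1-\rho_{pp'}^2$.

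Apply Lemma 4 to $G'\circ G'$ with $s=1$ and $\epsilon=0.01$. Take a union bound over the vectors $U=v/\sqrt{v^\top(G'\circ G')v+\gamma}$. Map the columns of $Z/\sqrt2$ to $\mathbb R^t$ by a Gaussian Johnson–Lindenstrauss matrix, and call the results $y_p$. Then $\|y_p-y_{p'}\|^2$ lies between $(1-\rho_{pp'}^2)/4-5\gamma$ and $4(1-\rho_{pp'}^2)+5\gamma$. This implies (3). ∎

### 3.2 Localization for the Gaussian Kernel

The dependence on $q$ above is only polylogarithmic. So we can treat the Gaussian kernel as a polynomial kernel of very large degree. Given vectors with $\|x_p\|\le M$ and a number $\kappa\ge M^2$, define

$$u_p=\frac{(\sqrt\kappa,\,x_p)}{\sqrt{\kappa+\|x_p\|^2}}.$$

Then $\|\sqrt\kappa\,u_p-(\sqrt\kappa,x_p)\|\le M^2/(2\sqrt\kappa)$. Since $2\kappa(1-\rho_{pp'})=\kappa\|u_p-u_{p'}\|^2$, it follows that

$$\big|2\kappa(1-\rho_{pp'})-\|x_p-x_{p'}\|^2\big|\le5M^3/\sqrt\kappa.\tag{9}$$

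**Lemma 10.** *In the setting of Theorem 3, fix an integer $J\ge1$. With probability $1-2^{-b}$, we can compute an $\epsilon$-localizer for $K+\lambda I$ with overlap $O(bn^{1/J})$ in time $\operatorname{poly}(b)\,n^{1/J}(\operatorname{nnz}(X)+n)$. Each block lies in a ball of squared radius $b^{O(J)}/\epsilon$ centered at a data point.*

*Proof.* Take $\kappa=q=2^{\Theta(b)}$, with a large enough constant in the exponent. We have $\rho_{pp'}\ge0$, and $|(1-x/q)^q-e^{-x}|\le1/q$ for $0\le x\le q$. By (9), $\|K-G_u^{\circ q}\|\le\epsilon\lambda/10$. Hence an $\epsilon/2$-localizer for $G_u^{\circ q}+\lambda I$ is an $\epsilon$-localizer for $K+\lambda I$.

Compute one by Lemmas 9 and 7. Here $G_u$ is a single input gate, and an entry in row $p$ costs $O(\operatorname{nnz}(x_p)+1)$. Finally, $q(1-\rho_{pc}^2)\le r$ implies $\|x_p-x_c\|^2\le2r+1$ by (9). ∎

We prove Theorem 3 in Appendix G.

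### 3.3 Generalization to Compositional Kernels

Every nonlinear gate is close to a nonnegative combination of a few powers. The proof is in Appendix D.

**Lemma 11.** *Consider a nonlinear gate of a $b$-bounded formula, and let $b'\ge b$. Its output is within $2^{-b'}$, in operator norm, of a matrix*

$$\sum_{i\le\operatorname{poly}(b')}a_iG_u^{\circ q_i},\qquad a_i\ge0,\qquad\sum_ia_i\le2^b,\qquad q_i\le2^{\operatorname{poly}(b')}.$$

*The matrix $G_u$ has unit diagonal. It is either the child's output $G$, or a diagonal rescaling of $G+\kappa\mathbf1\mathbf1^\top$ with $\kappa=2^{\operatorname{poly}(b')}$.*

Localizing each power removes one level of nonlinearity. Repeating this removes all of them.

**Lemma 12.** *Fix $L$ and $J$. Let $G$ be the output of a $b$-bounded formula of depth at most $L$, and let $2^{-b}\le\epsilon\le1$. With probability $1-2^{-b}$, we can construct a $\operatorname{poly}(b/\epsilon)$-bounded polynomial formula with output $G'\approx_{\epsilon,2^{-b}}G$. Up to factors $\operatorname{poly}(b/\epsilon)$:*

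- *its volume is $S^{1+1/J}$;*
- *its inputs have $\operatorname{nnz}(X)+S^{1+1/J}$ nonzeros;*
- *the construction takes time $S^{1/J}(\operatorname{nnz}(X)+\tau+S)$.*

We prove Lemma 12 and Theorem 1 in Appendix E, and Corollary 2 in Appendix F.

## References

- Ahle, Kapralov, Knudsen, Pagh, Velingker, Woodruff, Zandieh. Oblivious sketching of high-degree polynomial kernels. SODA, 2020.
- Arora, Du, Hu, Li, Salakhutdinov, Wang. On exact computation with an infinitely wide neural net. NeurIPS, 2019.
- Avron, Kapralov, Musco, Musco, Velingker, Zandieh. Random Fourier features for kernel ridge regression. ICML, 2017.
- Bargmann. On a Hilbert space of analytic functions and an associated integral transform. Comm. Pure Appl. Math., 1961.
- Carratino, Vigogna, Calandriello, Rosasco. ParK: sound and efficient kernel ridge regression by feature space partitions. NeurIPS, 2021.
- Daniely, Frostig, Gupta, Singer. Random features for compositional kernels. arXiv:1703.07872, 2017.
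- Daniely, Frostig, Singer. Toward deeper understanding of neural networks. NeurIPS, 2016.
- Erdélyi, Musco, Musco. Fourier sparse leverage scores and approximate kernel learning. NeurIPS, 2020.
- Greengard, Strain. The fast Gauss transform. SIAM J. Sci. Stat. Comput., 1991.
- Han, Zandieh, Lee, Novak, Xiao, Karbasi. Fast neural kernel embeddings for general activations. NeurIPS, 2022.
- Indyk, Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC, 1998.
- Miller, Peng, Xu. Parallel graph decompositions using random shifts. SPAA, 2013.
- Musco, Musco. Recursive sampling for the Nyström method. NeurIPS, 2017.
- Nelson, Nguyen. OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. FOCS, 2013.
- Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. Ann. Probab., 1994.
- Schäfer, Sullivan, Owhadi. Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity. Multiscale Model. Simul., 2021.
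- Schoenberg. Metric spaces and completely monotone functions. Ann. Math., 1938.
- Schoenberg. Positive definite functions on spheres. Duke Math. J., 1942.
- Simon. Semiclassical analysis of low lying eigenvalues I. Ann. Inst. H. Poincaré, 1983.
- Song, Woodruff, Yu, Zhang. Fast sketching of polynomial kernels of polynomial degree. ICML, 2021.
- Tandon, Si, Ravikumar, Dhillon. Kernel ridge regression via partitioning. arXiv:1608.01976, 2016.
- Thorup, Zwick. Approximate distance oracles. J. ACM, 2005.
- Toselli, Widlund. *Domain Decomposition Methods*. Springer, 2005.
- Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.
- Woodruff, Zandieh. Near input sparsity time kernel embeddings via adaptive sampling. ICML, 2020.
- Woodruff, Zandieh. Leverage score sampling for tensor product matrices in input sparsity time. ICML, 2022.
- Zandieh, Han, Avron, Shoham, Kim, Shin. Scaling neural tangent kernels via sketching and random features. NeurIPS, 2021.

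## A. Concentration Inequalities

The first three inequalities are from Tropp (2012), and the fourth is from Pinelis (1994). Let $X_i$ be independent PSD $k\times k$ matrices with $\|X_i\|\le R$ and $\|\sum_i\mathbb EX_i\|\le\mu$. Let $\sigma_i$ be independent random signs.

- **Chernoff.** $\Pr[\|\sum_iX_i\|\ge x]\le k\,2^{-x/R}$ for $x\ge6\mu$.
- **Bernstein.** $\Pr[\|\sum_i(X_i-\mathbb EX_i)\|\ge x]\le2k\exp\big(-x^2/(2R\mu+2Rx/3)\big)$.
- **Rademacher series.** For fixed $k_1\times k_2$ matrices $B_i$, let $v=\max(\|\sum_iB_iB_i^\top\|,\|\sum_iB_i^\top B_i\|)$. Then $\Pr[\|\sum_i\sigma_iB_i\|\ge x]\le(k_1+k_2)e^{-x^2/(2v)}$.
- **Hoeffding.** For fixed vectors $v_i$, $\Pr[\|\sum_i\sigma_iv_i\|^2>2x\sum_i\|v_i\|^2]\le2e^{-x}$.

## B. Proof of Lemma 4

We use a sparse sketch in the style of Nelson & Nguyen (2013), and the TensorSRHT of Ahle et al. (2020). The next lemma is a variant of the guarantees proved by Ahle et al.

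**Lemma 13.** *Let $V_1,\dots,V_D$ be matrices of equal size with $n$ columns. Suppose $\|\sum_iV_i^\top V_i\|\le2$ and $\sum_i\|V_i\|_F^2\le2s$, where $s\ge1$. Let $\epsilon\le1$, and let $t$ be a large enough multiple of $b+\log(2Dns/\epsilon)$. Each sketch $\Pi$ below has $O(st^3/\epsilon^2)$ rows, and satisfies*

$$\Big\|\sum_{i,j}(\Pi^\top\Pi-I)_{ij}V_i^\top V_j\Big\|\le\epsilon$$

*with probability $1-2^{-b}$.*

*(a) A stack of $k=\Theta(t^3/\epsilon^2)$ independent CountSketches with $\lceil s\rceil$ rows each, scaled by $k^{-1/2}$.*

*(b) For $D=D_1D_2$, with both factors powers of two, a rescaled uniform sample of the rows of $H_1\Sigma_1\otimes H_2\Sigma_2$. Here the $H_i$ are orthogonal Hadamard matrices, and the $\Sigma_i$ are independent diagonal sign matrices.*

*Proof.* (a) The columns of all the $V_i$ span at most $Dn$ dimensions, so we may assume that each $V_i$ has at most $Dn$ rows. One CountSketch with hash function $\pi$ produces $Y=\sum_i\sigma_i\,\mathbf e_{\pi(i)}\otimes V_i$. It satisfies $\mathbb E[Y^\top Y]=\sum_iV_i^\top V_i$.

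For each bucket $j$, the sum $\sum_{\pi(i)=j}V_iV_i^\top$ has independent terms of norm at most $2$, and its mean has norm at most $2$. By the Chernoff bound, all these sums have norm $O(t)$. The Rademacher bound then gives $\|Y\|^2=O(t^2)$, except with probability $2^{-t/2}$.

We always have $\|Y\|^2\le2D$. So replacing $Y^\top Y$ by zero on the exceptional event changes its mean by at most $2D\,2^{-t/2}\le\epsilon/2$. Apply the Bernstein bound to the average of the $k$ truncated copies. With high probability no copy is truncated.

(b) Let $V'_{ij}$ be the matrices obtained after applying $H_1\Sigma_1\otimes H_2\Sigma_2$ to the index. This orthogonal map preserves $\sum V^\top V$. Apply the Hoeffding bound first to $\Sigma_1$ and then to $\Sigma_2$. With high probability, $\|V'_{ij}\|_F^2=O(t^2s/D)$ for all $i,j$. The Bernstein bound for $O(st^3/\epsilon^2)$ uniform samples completes the proof. ∎

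We now compute features from the leaves upward.

- An input gate applies sketch (a) to its columns.
- A linear gate multiplies the features by $A^\top$.
- A sum gate stacks the two feature matrices.
- A product gate applies sketch (b) to the columnwise tensor product, after padding with zeros.

Every sketch is drawn independently, with accuracy $\epsilon/b$. All feature dimensions are $s\operatorname{poly}(b/\epsilon)$. Sketch (a) costs $\operatorname{poly}(b/\epsilon)$ per nonzero. Sketch (b) costs two fast Hadamard transforms per site. This gives the stated time.

For correctness, introduce the sketches one at a time, with children before parents. Let $Y$ be the feature matrix at the current gate before it is sketched. Along the path to the root, its Gram matrix $M=Y^\top Y$ undergoes maps of three kinds:

$$M\mapsto AMA^\top,\qquad M\mapsto M+M',\qquad M\mapsto M\circ M'.$$

Because the formula is a tree, each $M'$ is PSD and does not depend on the current sketch. If $M'=\sum_ez_ez_e^\top$, then $M\circ M'=\sum_e\operatorname{diag}(z_e)M\operatorname{diag}(z_e)$. Hence the current output $\widehat G$ satisfies

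$$U^\top\widehat GU=\sum_eA_e^\top Y^\top YA_e+M_0,\qquad M_0\succeq0,$$

where $A_e$ and $M_0$ do not depend on the current sketch.

Let $V_i$ be the matrix whose $e$-th row is the $i$-th row of $YA_e$. Suppose $U^\top\widehat GU$ has norm at most $2$ and trace at most $2s$. By Lemma 13, the sketch changes this matrix by at most $\epsilon/b$ in norm. Applying Lemma 13 to the vectorized matrices $V_i/\sqrt s$ shows that the trace changes by at most $\epsilon s/b$. There are at most $b$ sketches. So the hypothesis persists throughout, and the total error is at most $\epsilon$. ∎

## C. Proof of Lemma 5

We use induction on the number $k$ of gates in a subformula. The claim is that, for a large constant $c$, its old and new outputs have norm at most $2^{cbk}$ and agree to accuracy $(k\epsilon/b,\;2^{cbk}\gamma)$.

This is clear at the leaves and at sum gates. A linear gate multiplies the norms and the additive error by at most $\|A\|^2=2^{O(b)}$.

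At a product gate, $\|M_1\circ M_2\|\le\|M_1\|\|M_2\|$. By the Schur product theorem,

$$M_1'\circ M_2'\preceq(e^{\epsilon_1}M_1+\gamma_1I)\circ(e^{\epsilon_2}M_2+\gamma_2I)\preceq e^{\epsilon_1+\epsilon_2}M_1\circ M_2+\big(3\gamma_1\|M_2\|+3\gamma_2\|M_1\|+\gamma_1\gamma_2\big)I.$$

The reverse inequality is symmetric. This completes the induction. ∎

## D. Proof of Lemma 11

It suffices to achieve entrywise error $2^{-2b'}$.

**Radial gates.** The child's output is the Gram matrix of vectors of norm at most $2^{O(b^2)}$. Lift them as in (9), and put $f(\rho)=h(2\kappa(1-\rho))$. By Bernstein's theorem, $h$ is a nonnegative mixture of the functions $e^{-ax}$. So $f$ has nonnegative Taylor coefficients, and $f(1)=h(0)$.

Since $h$ is convex and decreasing, $|h(x)-h(x')|\le h(0)-h(|x-x'|)$. By (9), a choice $\kappa=2^{\operatorname{poly}(b')}$ makes $f(G_u)$ entrywise as close to the gate's output as required. Also $f(1)-f(1-x)\le2^b(2\kappa x)^{1/b}$. This reduces the radial case to that of an activation gate.

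**Activation gates.** For $q>T$ we have $1-(1-1/T)^q\ge1/2$. Hence

$$\sum_{q>T}a_q\le2\big(f(1)-f(1-1/T)\big).$$

So we may discard all degrees above some $T=2^{\operatorname{poly}(b')}$.

Keep the constant term. Group the other degrees by parity and by dyadic interval $[Q_0,2Q_0)$. For $0<|\rho|\le1$, the function $z\mapsto|\rho|^z$ is analytic and bounded by $1$ on $\operatorname{Re}z\ge0$. By Cauchy's estimates, its degree-$k$ Taylor polynomial at $3Q_0/2$ has error at most $3^{-k}/2$ on $[Q_0,2Q_0]$.

By Carathéodory's theorem, the weights $(a_q)$ of a group can be replaced by nonnegative weights on at most $k+1$ of its degrees, with the same moments of orders $0,\dots,k$. This changes the group's contribution by at most $3^{-k}$ times its total weight, for every $\rho\in[-1,1]$. Take $k=O(b')$. ∎

## E. Proofs of Lemma 12 and Theorem 1

*Proof of Lemma 12.* We use induction on $L$. The case $L=0$ is trivial. Below, poly means $(b/\epsilon)^{O(1)}$, with an exponent that depends only on $L$ and $J$.

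Every matrix in the formula has norm $2^{O(b^2)}$. Cut the tree at the nonlinear gates that have no nonlinear ancestor. The part above the cut is polynomial. By Lemma 5, it suffices to approximate each of these gates to accuracy $(1/\mathrm{poly},2^{-\mathrm{poly}})$.

By Lemma 11, it then suffices to approximate poly many powers $G_u^{\circ q}$ to accuracy of the same form. Here $q\le2^{\mathrm{poly}}$, and $G_u$ has a poly-bounded formula of depth at most $L-1$ and volume $O(S)$. The power $q=0$ is an input gate. For every other power we do the following.

1. Apply the induction hypothesis to $G_u$ with accuracy $(0.01,1/(100q))$. Compute distance sketches by Lemma 9.
2. Run Algorithm 1, and answer its queries by computing entries of $G_u$ exactly. This costs $\mathrm{poly}\cdot S^{1/J}(\tau+S)$.
3. Build the formula of Lemma 8. It is poly-bounded, and poly many of its leaves equal $G_u$.
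4. Apply the induction hypothesis to $G_u$ again, and put a copy of the result at each of these leaves. By Lemma 5, accuracy $(1/\mathrm{poly},2^{-\mathrm{poly}})$ suffices.

The accuracy in step 4 is chosen after step 3, and steps 1–3 do not depend on it.

The gates created in step 3 have volume $\mathrm{poly}\cdot S^{1+1/J}$. The recursive calls are made on formulas of volume $O(S)$, so the factor $S^{1/J}$ does not compound across levels. Adding up the sizes and the times proves the lemma. ∎

*Proof of Theorem 1.* We may assume $s\le n$. Let $J=\lceil1/\delta\rceil$, and let $\epsilon'$ be a small constant multiple of $\epsilon$. Lemma 12 gives a polynomial formula with output $G'\approx_{\epsilon',\gamma}K$, where $\gamma\le\epsilon'\lambda/n$.

Put $U=(K+\lambda I)^{-1/2}/\sqrt2$. Then

$$\|U^\top(G'-K)U\|=O(\epsilon'),\qquad\|U^\top G'U\|\le1,\qquad\operatorname{tr}(U^\top G'U)\le s.$$

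Lemma 4 gives $Z_0$ with $\|U^\top(Z_0^\top Z_0-G')U\|\le\epsilon'$, within the stated time.

Finally, apply sketch (b) of Lemma 13, with $D_2=1$, to the columns of $Z_0$. Take the $V_i$ to be the rows of $Z_0U$, and use $2s$ in place of $s$. The result $Z$ has $O(sb^3/\epsilon^2)$ rows and satisfies $\|U^\top(Z^\top Z-K)U\|=O(\epsilon')$. This implies (1). ∎

## F. Proof of Corollary 2

The sites are the $nP$ pixels. Let $\operatorname{conv}(M)=\sum_oT_oMT_o^\top$, where $T_o$ shifts by the filter offset $o$. Up to normalizing constants, the recursion of Arora et al. (2019) starts from $\Theta_1=\Sigma_1=\operatorname{conv}(X^\top X)$ and continues as

$$\Sigma_{l+1}=\operatorname{conv}\big(\Lambda_l\,\kappa_1(\bar\Sigma_l)\,\Lambda_l\big),\qquad\Theta_{l+1}=\Sigma_{l+1}+\operatorname{conv}\big(\kappa_0(\bar\Sigma_l)\circ\Theta_l\big).$$

Here $\Lambda_l=\operatorname{diag}(\Sigma_l)^{1/2}$ and $\bar\Sigma_l=\Lambda_l^{-1}\Sigma_l\Lambda_l^{-1}$. Sites of norm zero are omitted. The activations are

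$$\kappa_0(\rho)=\frac12+\frac{\arcsin\rho}\pi,\qquad\kappa_1(\rho)=\frac1\pi+\int_0^\rho\kappa_0.$$

Both have nonnegative Taylor coefficients and are Hölder continuous of order $1/2$. Local and global pooling are linear gates.

Unrolling the recursion gives an $O(b)$-bounded formula with a constant number of gates. It has $S=O(nP)$ and $\operatorname{nnz}(X)=O(nPd)$. Before the global pooling, each entry depends on $O(1)$ pixels and can be computed in time $O(d)$. So the matrices $\Lambda_l$ cost $O(nPd)$, and $\tau=O(nPd)$. Now apply Theorem 1. ∎

The same argument allows a fixed number of nonlinear layers after the global pooling. In that case $\tau=O(nP^2d)$, which is the cost of one kernel evaluation per image.

## G. Kernel Ridge Regression: Proof of Theorem 3

Let $A=K+\lambda I$ and $J=\lceil2/\delta\rceil$, and let $\epsilon'$ be a small constant multiple of $\epsilon$. Compute an $\epsilon'$-localizer for $A$ by Lemma 10.

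Each block lies in one of the balls in the theorem. By eigenvalue interlacing, its statistical dimension is at most $s$. Apply Theorem 1 to each block, with exponent $\delta/2$. This gives matrices $Z_c$ with $O(sb^3/\epsilon^2)$ rows such that

$$\widetilde A_c:=Z_c^\top Z_c+\lambda I\approx_{\epsilon'}A_c.$$

Each point lies in $O(bn^{\delta/2})$ blocks, so the total time is as stated.

For part 1, let $Z$ be the stack of the matrices $Z_cD_c$. By Lemma 6,

$$Z^\top Z+\lambda I=\sum_cD_c\widetilde A_cD_c\approx_{2\epsilon'}A.$$

This implies (1). The bound on the nonzeros per column follows from the overlap.

For part 2, put $M=\sum_cD_c\widetilde A_c^{-1}D_c$ and $\tilde\alpha=My$. By the Woodbury identity, a block with $n_c$ points is solved in time $O(n_c(sb^3/\epsilon^2)^2)$. By Lemma 6, $M\approx_{2\epsilon'}A^{-1}$. Therefore

$$\|\tilde\alpha-\alpha\|_A=\big\|(A^{1/2}MA^{1/2}-I)A^{-1/2}y\big\|\le(e^{2\epsilon'}-1)\|\alpha\|_A\le\epsilon\|\alpha\|_A.\qquad∎$$
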